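# Disk potentials and exact Lagrangian cobordisms over arbitrary monotone bases, and Legendrian tori that are not subloose

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blakey, Chanda, Sun and Woodward related the disk potential of a monotone Lagrangian to fillings, cobordisms and isotopies of its Legendrian lift, assuming that the base has minimal Chern number at least three. For exact cobordisms in symplectizations, and hence for isotopies, we remove this assumption. We also replace the complex zero set of the potential by the ideal it generates in the group ring of the fundamental group. As an application, infinitely many Legendrian lifts of Vianna tori have no exact Lagrangian cap. This disproves the expectation of Dimitroglou Rizell and Golovko that the lift of every monotone torus in $\mathbb{CP}^2$ is subloose.

## 1. Introduction

### 1.1. Setting

Let $p:Z\to Y$ be a prequantization bundle over a closed symplectic manifold $(Y,\omega)$. Its contact form satisfies $d\alpha=p^*\omega$, and its Reeb flow $\varphi^t$ is the circle action, of period $1$. The symplectization is $SZ=(0,\infty)\times Z$ with Liouville form $\lambda=r\alpha$.

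A closed connected Legendrian $\Lambda\subset Z$ is a *monotone lift of degree $k$* if $p|_\Lambda$ is a $k$-fold covering of an embedded Lagrangian $\Pi$ and
$$\mu=2k\,\omega\quad\text{on }\pi_2(Y,\Pi).$$
Then $\sigma=\varphi^{1/k}$ generates the deck group, disk areas lie in $\frac1k\mathbb Z$, and $c_1=k\omega$ on $\pi_2(Y)$.

Suppose $Z$ is simply connected and $\Pi$ is monotone with minimal Maslov number $2$. Then every connected horizontal lift is a monotone lift, and $k$ is the minimal Chern number of $Y$. Indeed, the cyclic group of disk areas contains $1$, and holonomy is area modulo $1$.

We always allow coefficients $\Bbbk=\mathbb F_2$. We allow $\Bbbk=\mathbb Z$ when the Lagrangians $\Pi$ are oriented and the Legendrians and cobordisms carry compatible spin structures.

Fix a generic compatible almost complex structure on $Y$, a generic $x\in\Lambda$, and a path in $\Lambda$ from $\sigma^{-1}x$ to $x$. If $v$ is a holomorphic Maslov 2 disk with $v(1)=p(x)$, its boundary lifts to a path from $x$ to $\sigma^{-1}x$. Closing it with the fixed path gives $[\partial v]\in\pi_1\Lambda$. Set
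$$W_\Lambda=\sum_v\epsilon(v)\,[\partial v]\in\Bbbk[\pi_1\Lambda].$$
The sign $\epsilon(v)$ is defined by the spin structure of $\Lambda$ along the lifted path, closed up by a fixed lift of $d\sigma$ to spin frames. If the spin structure comes from $\Pi$, then $W_\Lambda$ maps to the usual disk potential $W_\Pi$ times a signed monomial.

The usual cobordism argument shows that $W_\Lambda$ is well defined up to sign and multiplication by group elements on either side. For $k=1$ no closing data are needed. Then $W_\Lambda$ is canonical, and moving $x$ around loops shows that it is central. With $q$ a central variable, put
$$\widehat W_\Lambda=W_\Lambda\quad(k\ge2),\qquad \widehat W_\Lambda=W_\Lambda+q\quad(k=1).$$

### 1.2. Previously known results

Dimitroglou Rizell and Golovko [DRG] conjectured that the zero set of $W_\Pi$ describes the augmentation variety of $\Lambda$. They proved that the lifts to $S^5$ of the Clifford and Chekanov tori are *subloose*, meaning that they admit exact cobordisms to a loose Legendrian. In [DRG, §9] they state their belief that this holds for every monotone torus in $\mathbb{CP}^2$.

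Blakey, Chanda, Sun and Woodward [BCSW1–3] work with *tame* bundles, for which $c_1(Y)$ is at least three times an integral symplectic class. Among del Pezzo surfaces, only $\mathbb{CP}^2$ qualifies. They construct maps for tame cobordisms and identify their augmentation variety with $\{W_\Lambda=0\}\subset\operatorname{Hom}(H_1\Lambda,\mathbb C^*)$. They deduce that this set is an isotopy invariant and that lifts of Vianna tori are pairwise non-isotopic. They also show that the Clifford lift in $S^{2n-1}$, $n>2$, has no exact filling, extending results of Dimitroglou Rizell and Treumann–Zaslow.

Bae, Kang and Kim [BKK] obtain filling obstructions for minimal Maslov number greater than two, where the potential vanishes.

### 1.3. New results

**Theorem A.** *Let $\Lambda_\pm\subset Z_\pm$ be monotone lifts of degrees $k_\pm\ge1$. Let $V\subset X$ be a connected exact Lagrangian cobordism from $\Lambda_-$ to $\Lambda_+$, where either*

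*(a) $Z_-=Z_+=Z$ and $X=SZ$; or*

*(b) $X$ is any completed Liouville cobordism from $Z_-$ to $Z_+$, and $k_+\ge2$.*

*Then $\widehat W_{\Lambda_+}$ lies in the two-sided ideal of $\Bbbk[\pi_1V][q]$ generated by $\widehat W_{\Lambda_-}$. If instead $\Lambda_-=\emptyset$, and in case (b) also $Z_-=\emptyset$, then $\widehat W_{\Lambda_+}=0$ in this ring.*

There is no condition on $c_1(X)$ or on the Maslov class of $V$. Over $\mathbb F_2$, the cobordism may be non-orientable.

**Corollary B.** *For every $k\ge1$, a Legendrian isotopy between monotone lifts $\Lambda_0,\Lambda_1$ of degree $k$ identifies the two-sided ideals $(W_{\Lambda_0})$ and $(W_{\Lambda_1})$. For tori, the potentials agree up to a signed monomial. If $k=1$, then $W_{\Lambda_0}=W_{\Lambda_1}$.*

This covers every monotone del Pezzo surface. In particular it covers the unit cotangent bundle of $S^3$, which fibres over $\mathbb{CP}^1\times\mathbb{CP}^1$.

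An *exact cap* is an exact cobordism in the symplectization with empty positive end.

**Theorem C.** *If a monotone lift $\Lambda\subset S^{2n-1}$, $n\ge2$, has a connected exact cap $C$, then $W_\Lambda$ generates the unit ideal of $\Bbbk[\pi_1C]$.*

This is an analogue, for potentials, of Dimitroglou Rizell's theorem that a cap forces the Chekanov–Eliashberg algebra to be acyclic [DR].

For a Markov triple $a^2+b^2+c^2=3abc$, let $\Lambda_{abc}\subset S^5$ be the lift of Vianna's torus $T_{abc}\subset\mathbb{CP}^2$.

**Theorem D.**

1. *No $\Lambda_{abc}$ has an exact filling, orientable or not, in any Liouville filling of $S^5$.*
2. *There is no Lagrangian concordance between the lifts for distinct unordered triples.*
3. *Suppose $a\equiv b\equiv c\equiv2\pmod3$ and none of $3bc-a$, $3ac-b$, $3ab-c$ equals $1$. Then $\Lambda_{abc}$ has no exact cap, orientable or not. It has no exact cobordism in the symplectization to a connected loose Legendrian, so it is not subloose.*

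*Infinitely many triples satisfy the hypothesis of (3), for example $(5,194,2897)$.*

These results improve the geometric conclusions of [BCSW1–3] for isotopies and exact cobordisms, and the proofs do not use those papers. We do not construct a Chekanov–Eliashberg algebra. We also do not treat the non-exact tame cobordisms considered there.

### 1.4. Method and standard inputs

We take two copies of $V$ and join their negative ends along a curve with one crossing. The result is an immersed exact Lagrangian whose only disk bubbles are teardrops, and these count $\widehat W_{\Lambda_-}$. We test it against the circle bundle over $\Pi_+$, whose disks count $\widehat W_{\Lambda_+}$.

Several ingredients are borrowed. The test is Oh's computation of the square of the Floer differential [O1]. Doubling is familiar from Guillermou's work on sheaves, and the crossing acts like a Biran–Cornea bottleneck. Lagrangians swept out by Legendrians along curves appear in work of Mohnke and of Chanda [Ch]. Lifting of disks appears in [BK, BCSW2], and inequality (2) is the integrated maximum principle of [AS].

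We use the following standard analysis for Lagrangians with clean intersections and self-intersections.

* **Compactness.** Holomorphic disks or strips of bounded area in a compact set subconverge to stable nodal configurations, whose boundary nodes may be corners at self-intersections [IS; AB, §§4, 8].
* **Gluing and orientations.** A rigid configuration of two regular components, matched transversally at one boundary node, is the limit of exactly one end of the corresponding one-dimensional moduli space. Spin structures orient these spaces compatibly with gluing [FOOO, Chs. 7–8; Fu; Sc].
* **Transversality.** Perturb the almost complex structure, depending on the transverse coordinate of the strip, in an open set met by all nonconstant strips. Generically these strips are regular [FHS]. Their evaluation maps are transverse to any given countable family of smooth maps, and tangency to a fixed almost complex hypersurface disjoint from that open set has codimension two [CM, §6].

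SFT compactness [BEHWZ] is used only for case (b) of Theorem A. We never glue at Reeb chords or orbits.

## 2. The doubled cobordism

In §§2–3 write $k=k_-$. If $\Lambda_-=\emptyset$ in case (a), put $k_-=k_+$.

### 2.1. Closing the negative end

After applying the Liouville flow, $V$ is cylindrical over disjoint ends $(0,10]\times Z_-$ and $[R_0,\infty)\times Z_+$.

Fix $\delta\in(0,1)$, and let $E_\pm\to Y_\pm$ be the Hermitian line bundles associated with $Z_\pm$. The formula $r=\delta+\pi|z|^2$ identifies $\{r>\delta\}\subset SZ_\pm$ with the complement of the zero section, and $d(r\alpha)$ extends symplectically over $E_\pm$. Let $M$ be obtained from $X$ by replacing $\{r\le\delta\}$ in the negative end with the zero section $Y_0\subset E_-$. If $Z_-=\emptyset$, let $M=X$.

Choose generic compatible almost complex structures on $Y_\pm$, equal in case (a). Lift them horizontally to $E_\pm$, with the standard structure on the fibres. Extend them from the two ends to a compatible $J$ on $M$.

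The $J$-holomorphic lifts $T$ of a holomorphic disk $v$ are the holomorphic sections of $v^*E_\pm$. They satisfy $2\pi\, T^*\alpha=-d\log|T|\circ j$, so $\log|T|$ is subharmonic.

For a possibly nodal curve $u$ whose boundary avoids $Y_0$, Stokes' theorem gives
$$\operatorname{area}(u)=\int_{\partial u}\lambda-\delta\,m(u),\qquad m(u)=u\cdot Y_0.\tag{1}$$
By positivity of intersections, every nonconstant holomorphic sphere lies in $Y_0$. For its class $A$,
$$A\cdot Y_0=-\omega(A),\qquad c_1(M)(A)=(k-1)\,\omega(A).$$

### 2.2. The immersion

If $\Lambda_-=\emptyset$, put $F=V_0=V$ and $\varepsilon=0$. Otherwise proceed as follows.

Choose $H>0$ on $X$, equal to $r$ on both ends, with $H|_V$ Morse. Its flow $\Phi^t$ is the Reeb flow on the ends. For small $\varepsilon>0$, the copies $V_0=\Phi^{-\varepsilon}V$ and $V_1=\Phi^\varepsilon V$ meet transversally, once near each critical point of $H|_V$ and nowhere else.

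Let $f_i$ be the primitive of $\lambda|_{V_i}$ that vanishes on the negative end. Recall that $\mathcal L_{X_H}\lambda=d(\lambda(X_H)-H)$. It follows that $f_0$ and $f_1$ equal the same constant on the positive end. At the intersection near a critical point $c$,
$$f_1-f_0=-2\varepsilon H(c)+o(\varepsilon)<0.$$

In the negative end use fibre coordinates
$$z=\sqrt{5/\pi}\;e^{2\pi(a+it)},\qquad\text{and set}\qquad G(t)=\tfrac k2\,t\left(t-\tfrac1k\right).$$
Let $\gamma$ be a smooth curve in the $(a,t)$-plane, with $t$ nondecreasing along it, which

* descends along the ray $t=-\varepsilon$,
* follows the graph $a=G(t)$ for $0\le t\le1/k$, and
* ascends along the ray $t=1/k+\varepsilon$.

We require that $\gamma$ agree with the rays where $r\ge7$, and that the minimum be the only critical point of $a|_\gamma$. Note that $r>1$ on $\gamma$. Modulo $t\mapsto t+1/k$, the curve has exactly one double point, where $t=0$ meets $t=1/k$. It is transverse, since $G'(0)=-\frac12$ and $G'(1/k)=\frac12$.

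The map $(y,(a,t))\mapsto(r(a),\varphi^ty)$ is a Lagrangian immersion of $\Lambda_-\times\gamma$ that pulls $\lambda$ back to $r\,dt$. Use it to replace the negative ends of $V_0\cup V_1$. The result is an exact immersed Lagrangian $F\looparrowright M$. Its self-intersections are $V_0\cap V_1$ and one clean copy of $\Lambda_-$, which we call the *crossing*. Collapsing $\gamma$ and identifying both copies with $V$ gives a map $\rho$ from the domain of $F$ to $V$.

Let $\ell=\int r\,dt$ over the graph part of $\gamma$, and let $\ell'=\int_\gamma r\,dt$. Then $\ell'>\ell>1/k$. The form $\lambda|_F$ has a primitive $h$ equal to $f_0$ on $V_0$ and to $f_1+\ell'$ on $V_1$. Take $\varepsilon$ so small that $|f_1-f_0|<1/k$ on $V_0\cap V_1$. At each of these double points, $h$ is then larger on the sheet $V_1$.

Define a second function $f$ on the domain of $F$ by $f=f_i$ on $V_i$ and $f=0$ on $\Lambda_-\times\gamma$. At the same double points, $f$ is *smaller* on the sheet $V_1$.

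### 2.3. An area inequality

For $R>R_0$, let $P=\{R\}\times p^{-1}(\Pi_+)$. This is a closed Lagrangian, and $\alpha|_P$ has periods in $\frac1{k_+}\mathbb Z$. For a curve $u$, let $\theta(u)$ be the integral of $\alpha$ over the part of its boundary on $P$.

Let $M^+$ be the part of $M$ above a generic level $r=r_1\in(8,10)$ of the negative end, or all of $M$ if $Z_-=\emptyset$. Suppose the boundary of a holomorphic curve $u$ consists of a path on $F$ from $y'$ to $y''$ and a path on $P$, either of which may be absent. The first path may switch branches at the crossing but nowhere else. Then
$$\operatorname{area}(u\cap M^+)\le f(y'')-f(y')+R\,\theta(u).\tag{2}$$
Indeed, $f$ is a primitive of $\lambda$ on $F\cap M^+$ that vanishes at level $r_1$. Along that level, holomorphicity gives $u^*\alpha\le0$ in the boundary orientation of $u^{-1}(M^+)$. Stokes' theorem yields (2).

## 3. Teardrops

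A *teardrop* is a finite-area $J$-holomorphic disk $T$ on $F$ with a single corner, at $1\in\partial D$, whose boundary runs from the branch $t=0$ of the crossing to the branch $t=1/k$.

**Lemma 1.** *Consider a Gromov limit of curves without corners on $F$ that are $J$-holomorphic near $Y_0$. Every $J$-holomorphic bubble tree attached along $F$ lies below level $r_1$. If it carries no marked point, it is a single teardrop, possibly with spheres attached. If $\Lambda_-=\emptyset$, there is no such tree.*

*Proof.* The boundary of the tree $B$ is a path in the domain of $F$ from $y'$ to $y''$, where these points have the same image. Since $B$ is a limit of subdomains of the original curves, $m(B)\ge0$. By (1), $h(y'')>h(y')$, so the node is at a self-intersection.

If the node were in $V_0\cap V_1$, we would have $y'\in V_0$ and $y''\in V_1$. The right side of (2) would then be negative, which is impossible. So the node is at the crossing, and $h(y'')-h(y')=\ell$. Now (2) shows that $B$ has no area in $M^+$.

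The same reasoning applies to every subtree. Suppose the root disk has $j$ further boundary nodes. Together with its spheres it has area $(1-j)\ell-\delta m$, where again $m\ge0$. If $j\ge1$, then $j=1$ and the root is constant with only two special points, contradicting stability. ∎

**Lemma 2.** *Let $c:[0,1]\to[-\frac12,\frac12]$ be continuous, with $c(0)=-\frac12$ and $c(1)=\frac12$. Let $\Delta$ be holomorphic on the disk and continuous on its closure. If $\operatorname{Re}\Delta=c(s)\operatorname{Im}\Delta$ at $e^{2\pi is}$ for all $s$, then $\Delta=0$.*

*Proof.* A constant solution is zero. Suppose $\Delta$ is nonconstant. The image of the open disk is bounded and open, with boundary in the double cone $|\operatorname{Re}|\le\frac12|\operatorname{Im}|$. It therefore lies in one open half of that cone, which we may take to be the upper half.

The function $\arg(\Delta/i)$ is bounded and harmonic, with boundary values $-\arctan c$ almost everywhere. These jump upward by $\kappa=2\arctan\frac12$ at $1$. The conjugate Poisson formula gives
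$$\log|\Delta(\zeta)|=\left(\tfrac\kappa\pi+o(1)\right)\log\tfrac1{1-\zeta}\qquad(\zeta\nearrow1).$$
This contradicts boundedness. ∎

**Proposition 3.** *Teardrops are regular, and their moduli space has dimension $\dim\Lambda_-$. Those with corner at $y\in\Lambda_-$ are the following.*

* *There is exactly one over each Maslov 2 disk $v$ with $v(1)=p(y)$. It has $m=0$, and $\rho$ maps its boundary to the horizontal lift of $\partial v$.*
* *If $k=1$, there is one more, contained in a fibre. It has $m=1$, and $\rho$ maps its boundary to a point.*

*Proof.* By (2), a teardrop $T$ lies in $E_-$. Its projection $v$ extends smoothly over the corner. Stokes' theorem for $\alpha$ gives $\omega(v)+m(T)=1/k$. So either $\mu(v)=2$ and $m=0$, or $k=1$, $v$ is constant and $m=1$.

*The boundary stays on the graph of $G$.* Suppose $|T|$ attains its maximum at a boundary point other than the corner. By the Hopf lemma, $T^*\alpha>0$ there, so the boundary moves along $\gamma$ with nonzero speed. The point must then be critical for $a|_\gamma$, hence its minimum. But $a$ is larger at the corner. Thus $a\le0$ along the boundary, which means $0\le t\le1/k$.

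In the fibre case, the argument principle now shows that $T$ is the Riemann map onto the region bounded by the loop. This is a planar polygon with one convex corner and trivial horizontal operator, so it is regular.

Now fix a Maslov 2 disk $v$. There is a unique nowhere-zero holomorphic section $s_0$ of $v^*E_-$ that has constant norm on the boundary and whose value at $1$ is the given corner. To construct it, multiply any trivializing section by the exponential of a holomorphic function with prescribed real boundary part.

Along the boundary, $s_0$ differs from the horizontal lift by $\varphi^{\psi(s)}$, where $\psi$ is smooth, $\psi(0)=0$ and $\psi(1)=1/k$. Writing $T=e^{2\pi\xi}s_0$, we must find a holomorphic $\xi$ with
$$\xi(1)=0,\qquad \operatorname{Re}\xi=G(\operatorname{Im}\xi+\psi)\quad\text{on }\partial D.\tag{3}$$

*Existence.* Extend $G$ from $[0,1/k]$ to a smooth convex function on $\mathbb R$ with $|G'|\le\frac23$. Let $\mathcal H$ be harmonic conjugation on the circle, normalized to vanish at $1$. It satisfies $\|(\mathcal Ha)'\|_2=\|a'\|_2$. Hence $a\mapsto G(\mathcal Ha+\psi)$ preserves the set
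$$\{a\in W^{1,2}[0,1]:\ a(0)=a(1)=0,\ \|a'\|_2\le2\|\psi'\|_2\}.$$
This set is convex and compact in $C^0$. On it, uniform convergence is equivalent to weak $W^{1,2}$ convergence, so the map is continuous.

Schauder's theorem gives a fixed point $a$, and $\xi=a+i\mathcal Ha$ solves (3) with finite energy. It is smooth away from $1$ by boundary regularity. The maximum argument above applies to the extended graph and shows that $\operatorname{Im}\xi+\psi\in[0,1/k]$. So $\xi$ defines a teardrop.

*Uniqueness.* The difference of two solutions satisfies the hypothesis of Lemma 2, with $c$ a difference quotient of $G$.

*Regularity.* The linearized operator is an extension of the operator $D_v$ by a vertical operator. The vertical operator is $\bar\partial$ on functions decaying at the corner, with the boundary condition of Lemma 2 for $c=G'(\operatorname{Im}\xi+\psi)$. It is injective by that lemma.

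To compute its index, deform $c$ with fixed endpoints until the boundary lines are $i(1-\zeta)^{-\kappa/\pi}\mathbb R$. Division by $i(1-\zeta)^{1-\kappa/\pi}$ then gives a smooth rank one problem of Maslov index $-1$, which has Fredholm index $0$. So the vertical operator is an isomorphism.

Finally, $v$ has minimal area, so it is simple and $D_v$ is surjective for generic data. Maslov 2 disks with one boundary marked point form a manifold of dimension $\dim\Pi_-$. ∎

## 4. Proof of Theorem A

### 4.1. Disks on $P$

**Lemma 4.** *For large $R$, the $J$-holomorphic disks on $P$ with $\theta=1/k_+$ are regular of Maslov index 2. Those through a given point consist of one nowhere-zero lift of each Maslov 2 disk through its projection and, if $k_+=1$, the fibre disk.*

*Proof.* In case (a), $M=E_+$, and a disk with projection $v$ satisfies $\omega(v)+m=1/k_+$. As in Proposition 3, it is a fibre disk or a section of the form $s_0$. The vertical problems have rank one and Maslov index $2$ or $0$, so they are surjective.

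In case (b), the space of Maslov 2 disks on $\Pi_+$ is compact, because $k_+\ge2$. Their lifts therefore lie in $\{r>R_0\}$ for large $R$. Suppose disks with $\theta=1/k_+$ leave this end for a sequence $R\to\infty$. Their Hofer energies are bounded by Stokes' theorem. SFT compactness gives a punctured disk in $SZ_+$ with $\theta=1/k_+$ and at least one negative puncture at a closed Reeb orbit. That orbit has period at least $1$, whereas Stokes' theorem bounds its period by $1/k_+<1$. So all the disks lie in the positive end, where the classification of case (a) applies. ∎

Fix such an $R$; it does not depend on $F$. Shrink $\varepsilon$ so that $2\varepsilon R<\ell$ and $4\varepsilon<1/k_\pm$. The intersection $F\cap P$ is clean. It consists of copies $\Lambda^0\subset V_0$ and $\Lambda^1\subset V_1$ of $\Lambda_+$, with $\Lambda^1$ absent for a filling.

When $k_-=1$, let $S\subset Y_0$ be the union of the holomorphic spheres of $\omega$-area $1$. They are simple and have Chern number $1$ in $Y_0$. Thus $S$ has real codimension at least two in $Y_0$. For generic data it also meets $\Pi_-$, and in case (a) $\Pi_+$, in codimension at least two.

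Choose a generic point $x\in\Lambda^0$. In particular, it does not lie over $S$.

### 4.2. The moduli space and its ends

Choose a generic path $J_\tau$, $\tau\in[0,1]$, with $J_0=J_1=J$, differing from $J$ only in the region $R_0<r<2R$ of the positive end.

Let $\mathcal M$ be the space of $J_\tau$-holomorphic strips, modulo translation, such that

* one side lies on $F$ without corners, and the other lies on $P$;
* the strip converges to $x$ at $-\infty$ and to any point of $\Lambda^0$ at $+\infty$;
* $\theta=1/k_+$, and the expected dimension is one.

This is a one-manifold. By (1), its elements have area $R/k_+-\delta m$, so both the area and $m\ge0$ are bounded. The integrated maximum principle confines them to $r\le2R$. We now examine a Gromov limit.

*Step 1: exactly one nonconstant component has boundary on $P$.* By Lemma 1, strip components have corners only at the crossing. The function $f$ has the same value on $\Lambda^0$ and $\Lambda^1$. So (2) gives $\theta>0$ for every nonconstant strip and every nonconstant disk on $P$. There are three cases.

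* For disks, and for strips with both ends on the same $\Lambda^i$, we have $\theta\in\frac1{k_+}\mathbb Z$.
* If the $F$-side runs from $\Lambda^0$ to $\Lambda^1$, then $\theta\in-2\varepsilon+\frac1{k_+}\mathbb Z$.
* If it runs from $\Lambda^1$ to $\Lambda^0$, then $\theta\in2\varepsilon+\frac1{k_+}\mathbb Z$. The value $2\varepsilon$ is impossible: by (1), the strip together with its spheres and $F$-bubbles would have area at most $2\varepsilon R-\ell'<0$.

Each such component therefore has $\theta>1/(2k_+)$. The total is $1/k_+$, which proves the claim.

*Step 2: that component is a disk.* The strip is then constant at $x$. It carries no teardrops or spheres, since these lie in the negative end. The disk is one of those in Lemma 4. A sphere could be attached only to the fibre disk, and it would have area $1$ because $m\ge0$. This is excluded by the choice of $x$.

*Step 3: that component is a strip $u$.* Suppose it has $j$ corners, each carrying a teardrop, and let $A$ be the total class of all sphere bubbles. Teardrops through a given point are rigid by Proposition 3. Additivity of the index shows that $u$ lies in a moduli space of dimension
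$$1-j-2(k_--1)\,\omega(A).$$
Hence $j\le1$, and there are no spheres if $k_-\ge2$.

Suppose $k_-=1$ and a sphere tree of class $A'$ is attached to $u$ at $\zeta$. Let $i_\zeta$ be the local intersection number of $u$ with $Y_0$. Positivity of intersections for the approximating strips gives
$$i_\zeta-\omega(A')\ge0.$$
If $\omega(A')\ge2$, then $u$ is tangent to $Y_0$. If $\omega(A')=1$, then $u$ meets $S$, which has codimension at least four in $M$. Each condition has codimension at least two, so neither occurs in a generic family of dimension at most one.

A sphere attached to a teardrop requires the fibre teardrop and has area $1$. The corner of $u$ would then lie over $S\cap\Pi_-$, which is again a codimension two condition. Thus no spheres occur.

If $j=1$, the strip is rigid, and generically its corner is a regular value of the evaluation map for teardrops. By gluing, $\mathcal M$ compactifies to a one-manifold whose boundary consists of

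**(I)** the constant strip at $x$ with a disk from Lemma 4 attached;

**(II)** a rigid strip with one corner, with any teardrop through that corner attached.

The constant strip in (I), with one end fixed, is regular: its linearization has index zero and no kernel.

### 4.3. Counting the ends

Give $u\in\mathcal M$ the weight $q^{m(u)}g(u)$, where $g(u)\in\pi_1V$ is defined as follows. Map the $F$-side to $V$ by $\rho$. Lift the $P$-side to the covering $\Lambda_+\times\mathbb R\to P$, $(y,t)\mapsto\varphi^ty$, and project it to $\Lambda_+$. The combined path runs from $x$ to $\sigma^{-1}x$. Close it with the path used to define $W_{\Lambda_+}$. The weight is locally constant on the compactification.

By Lemma 4, the ends of type (I) contribute $\pm\widehat W_{\Lambda_+}$.

Fix the strip $u$ in an end of type (II) and sum over the teardrops. By Proposition 3, the result is $\pm q^{m(u)}g_u\widehat W_{\Lambda_-}g_u'$. Here $g_u,g_u'\in\pi_1V$ come from the parts of $\partial u$ before and after the corner.

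The weighted boundary count vanishes, so
$$\widehat W_{\Lambda_+}=\sum_u\pm\, q^{m(u)}\,g_u\,\widehat W_{\Lambda_-}\,g_u'.\tag{4}$$
For a filling, the sum is empty. This proves the theorem over $\mathbb F_2$.

*Signs.* We use the usual rule: cap each end or corner by a path of Lagrangian subspaces, and orient the determinant line by a spin structure on the resulting loop.

Along $\Lambda^0$ and along the crossing, the two tangent spaces have the form $T\Lambda\oplus l$ and $T\Lambda\oplus l'$, with $l,l'$ real lines in the fibre. Cap by rotating $l$ to $l'$ in the same way at every point. Give $F$ the spin structure induced from $V$, and give $\Lambda_+\times\mathbb R$ the one induced from $\Lambda_+$. These agree at the free end of a strip. At $x$, and at the corner of each rigid strip, identify the spin structures by a lift of $d\sigma$. This orients $\mathcal M$.

For a lift of $v$, whether a disk on $P$ or a teardrop, the operator is an extension of $D_v$ by a vertical operator belonging to a fixed contractible family. Its sign is therefore $\epsilon(v)$ times a sign independent of $v$.

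Capping the corner turns the vertical problems for teardrops into those for disks on $P$, of Maslov index $0$ for lifts and $2$ for the fibre. So the fibre term has the same relative sign in both counts. Replacing $q$ by $-q$ in the weights if necessary makes this sign positive. Compatibility with gluing now gives (4) over $\mathbb Z$. ∎

### 4.4. Proof of Corollary B

A Legendrian isotopy gives exact concordances in both directions, inducing the isotopy's identification of fundamental groups [EG, Lemma 4.2.5]. Apply Theorem A(a) to both and set $q=0$. This gives equality of the ideals. For a torus, the group ring is a domain whose units are the signed monomials.

If $k=1$, then $W_{\Lambda_1}+q\in(W_{\Lambda_0}+q)$. Since $W_{\Lambda_0}$ is central, we may substitute $q=-W_{\Lambda_0}$, obtaining $W_{\Lambda_1}=W_{\Lambda_0}$. ∎

## 5. Proof of Theorem C

Here $X=\mathbb C^n\setminus0$ and $k=n\ge2$. Construct $F$ from $V=C$. It is now compact, and we apply Gromov's displacement argument in the form given in [O2].

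The directions of points of $C$, and of the cone over $p^{-1}(\Pi)$, form a set of dimension at most $n<2n-1$. Choose a ray from the origin missing both. For small $\varepsilon$, its distance from $F$ is bounded below independently of $\delta$. Translation in the opposite direction displaces $F$ while avoiding a fixed ball about $0$. So for small $\delta$, $F$ is displaced by a Hamiltonian $K_\tau$ compactly supported in $M\setminus Y_0$. We may assume $K_\tau=0$ near $\tau=0,1$.

Fix an embedded point $x\in F$ above level $10$. Choose compactly supported bump functions $\beta_\nu:\mathbb R\to[0,1]$ for $\nu\ge0$, each increasing and then decreasing. We require $\beta_\nu\equiv0$ exactly when $\nu=0$, and $\beta_\nu=1$ on $[-\nu,\nu]$ for large $\nu$. Consider pairs $(\nu,u)$ solving
$$\partial_su+J_{\nu,s,\tau}\bigl(\partial_\tau u-\beta_\nu(s)X_{K_\tau}(u)\bigr)=0$$
on $\mathbb R\times[0,1]$. We require that $u$ extend to a disk on $F$ without corners, with Maslov index $0$, $m(u)=0$ and $u(-\infty)=x$. The almost complex structure is generic and domain dependent. It equals $J$ on the boundary of the disk, near $Y_0$, and outside a compact set.

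These pairs form a one-manifold. By (1) their symplectic area is zero, so their energy is bounded by the Hofer norm of $K$. At $\nu=0$ the only solution is the constant disk, which is regular. For large $\nu$ there are no solutions, since the energy bound would produce a Hamiltonian chord from $F$ to $F$.

By Lemma 1, no bubble tree contains $x$, and all boundary bubbles are teardrops. Since $k\ge2$, the dimension count of Step 3 excludes spheres and multiple teardrops. The remaining ends are rigid solutions with one corner and one teardrop attached.

Weight each solution by $[\rho\circ\partial u]\in\pi_1C$. As in §4.3, we obtain
$$1=\sum_u\pm\, g_u\,W_\Lambda\, g_u'.\qquad∎$$

## 6. Vianna tori

This section uses Theorems A and C only over $\mathbb F_2$. Put $\mathbb K=\overline{\mathbb F}_2$.

### 6.1. The potentials

We recall the following facts about the potential $W=W_{abc}$ of $T_{abc}$ from [V, PT]; see also [CHW, Remark 3.2 and §4.1].

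The Newton polygon of $W$ is a triangle with edges of lattice lengths $a,b,c$, and its vertex coefficients are $\pm1$. Also $W_{111}=x+y+1/(xy)$.

Put $c'=3ab-c$. There is a basis $x,y$, with $x$ parallel to the edge of length $c$, in which
$$W=\sum_{j=-c}^{c'}p_j(x)\,y^j,\qquad W\bigl(x,y(1+x)\bigr)=W_{abc'}.\tag{5}$$
Here $p_{c'}$ and $p_{-c}/(1+x)^c$ are signed monomials, and $(1+x)^j$ divides $p_{-j}$ for $j>0$. The same holds for the other two edges. Every Markov triple is reached from $(1,1,1)$ by such mutations.

The holonomy homomorphism $H_1(T_{abc})\to\mathbb Z/3$ has kernel $H_1(\Lambda_{abc})$. It takes one nonzero value on all exponents of $W$. Since $p_{-c}$ contains consecutive powers of $x$ over $\mathbb Z$, it follows that
$$x\in H_1(\Lambda_{abc}),\qquad p_j\ne0\ \Longrightarrow\ j\equiv c'\not\equiv0\pmod3.\tag{6}$$

**Lemma 5.** *Over $\mathbb K$, the polynomial $W$ is irreducible. The residue of $dx\wedge dy/(xyW)$ is a regular differential on the smooth projective model of $\{W=0\}$.*

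*Proof.* For $W_{111}$, the curve is the smooth cubic $x^2y+xy^2+z^3=0$, and the residue is its invariant differential.

The substitution in (5) is an automorphism after inverting $1+x$, and it preserves $dx\wedge dy/(xy)$. Neither $W_{abc}$ nor $W_{abc'}$ is divisible by $1+x$, because in each of them one extreme coefficient is a monomial. So both assertions persist under mutation. They also persist under changes of basis. ∎

**Lemma 6.** *If $c'\equiv1\pmod3$, then $p_1(1)\neq0$ in $\mathbb K$. If moreover $c'>1$, then $W(1,y)$ has a root in $\mathbb K^*$.*

*Proof.* Put $u=y$ and $v=(1+x)/y$. On the smooth surface $\Sigma=\{uv\ne1\}\subset\mathbb K^2$ we have $x=uv-1$, and
$$W=\sum_{j>0}p_j(x)\,u^j+\sum_{j>0}\frac{p_{-j}(x)}{(1+x)^j}\,v^j$$
is a regular function. Its extreme coefficients show that it is divisible by neither $u$ nor $v$. So $\{W=0\}\subset\Sigma$ is an integral curve, birational to the curve in Lemma 5. It passes through the origin.

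The form $dx\wedge dy/(xy)=-du\wedge dv/(uv-1)$ is nowhere zero on $\Sigma$. The residue in Lemma 5 therefore generates the dualizing sheaf of this curve. Such a generator has poles on the normalization above every singular point, because its polar divisor is the conductor [Se, Ch. IV]. By Lemma 5 the curve is smooth, so $dW(0,0)\ne0$.

By (6), $p_{-1}=0$, and hence $dW(0,0)=p_1(1)\,du$. This proves the first claim. If $c'>1$, then $W(1,y)$ contains the distinct terms $y$ and $y^{c'}$, so it has a nonzero root. ∎

**Lemma 7.** *There is $\chi\in(\mathbb K^*)^2$ with $W(\chi)=W(\chi^{-1})=0$.*

*Proof.* Let $Q$ be the Newton triangle. Take a smooth projective toric surface whose fan refines the normal fans of $Q$ and $-Q$. The closures of the two curves have positive intersection number, equal to the mixed area of these triangles.

Each closure avoids the torus-fixed points and meets only the boundary divisors corresponding to edges of its own triangle. A triangle has no parallel edges, so these two sets of divisors are disjoint. The curves therefore meet in the torus. ∎

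### 6.2. Proof of Theorem D

Write $\Lambda=\Lambda_{abc}$. We use the fact that, for a compact oriented three-manifold $N$, the kernel of $H_1(\partial N;\mathbb Q)\to H_1(N;\mathbb Q)$ is Lagrangian for the intersection form.

**Fillings.** Let $L$ be a connected exact filling. Applying the fact to $L$ or its orientation cover shows that $\ker(\pi_1\Lambda\to\pi_1L)$ has rank at most one. So this kernel lies in a rational line. The Newton triangle has a vertex that is the only point of the triangle on some translate of that line. Its term cannot cancel in $\mathbb F_2[\pi_1L]$, contradicting Theorem A(b).

**Concordances.** A concordance is exact, so Theorem A gives $W_{\Lambda_-}\mid W_{\Lambda_+}$ in $\mathbb F_2[\mathbb Z^2]$. Both are irreducible by Lemma 5, so they agree up to a monomial. By (6), the edge lengths of their Newton triangles, measured in $H_1(\Lambda_\pm)$, are still the Markov triples. The triples therefore coincide.

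**Caps.** Assume the hypothesis of (3). All three mutated entries are then congruent to $1$ modulo $3$ and exceed $1$. We show that every compact connected three-manifold $C$ with boundary $\Lambda$ has a representation of $\pi_1C$, of positive dimension over $\mathbb K$, in which $W_\Lambda$ acts as zero. By Theorem C, this excludes caps.

Let $I$ be the kernel of $H_1(\Lambda;\mathbb Z)\to H_1(C;\mathbb Z)$.

Suppose first that $I$ has rank at most one. Choose a primitive $x\in H_1(T_{abc})$ with $I\subset\mathbb Zx$. If $x$ is parallel to an edge of the Newton triangle, Lemma 6 gives a zero $\chi$ of $W$ on the subtorus $x=1$. Otherwise, the restriction of $W$ to this subtorus has two extreme terms coming from vertices, so it again has a zero $\chi$. The character $\chi$ is trivial on $I$. Since $\mathbb K^*$ is divisible, its restriction to $H_1(\Lambda)$ extends to $H_1(C)$.

Suppose next that $I$ has rank two. Then $C$ is non-orientable, and its orientation cover $\widetilde C$ has boundary $\Lambda\sqcup\Lambda$. By transfer, the rational kernel of
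$$H_1(\Lambda)\oplus H_1(\Lambda)\to H_1(\widetilde C)$$
contains the diagonal. It has dimension two, so it equals the diagonal. With $\chi$ from Lemma 7, the character $(\chi,\chi^{-1})$ therefore extends to $\widetilde C$. The induced two-dimensional representation of $\pi_1C$ restricts to $\chi\oplus\chi^{-1}$ on $\pi_1\Lambda$, so it annihilates $W_\Lambda$.

**Sublooseness.** Suppose $V$ is an exact cobordism from $\Lambda$ to a connected loose Legendrian $\Lambda'$. The component containing $\Lambda$ must contain $\Lambda'$, since $\Lambda$ has no cap. So assume $V$ is connected. It suffices to construct a cap for $\Lambda'$, because concatenation would then cap $\Lambda$.

Regard $V$ as a compact manifold. Its Lagrangian embedding in $\mathbb C^3$ trivializes $TV\otimes\mathbb C$. Along $\Lambda$, this differs from the translation-invariant framing by a map $T^2\to U(3)$. Such maps are classified up to homotopy by their determinant class in $H^1(T^2;\mathbb Z)$.

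Glue a solid torus to $V$ along $\Lambda$, with meridian in the kernel of that class. The trivialization extends over the resulting manifold $N$, whose boundary is $\Lambda'$. Reversing the normal direction along $\Lambda'$ does not change the homotopy class of a complex trivialization. Since $S^5$ is 4-connected, the relative Gromov–Lees $h$-principle realizes $N$ as an exact immersed cap of $\Lambda'$ with transverse double points.

We may assume that the number of double points is even. If it is odd, take a small exact immersed $S^1\times S^2$ with two double points, obtained by front-spinning the standard Legendrian two-sphere. Place it in a ball so that it meets $N$ transversally in a nonzero, necessarily even, number of points. Lagrangian surgery at one of these points gives an exact immersed connected sum and changes the parity.

Eliashberg and Murphy [EM, Theorem 2.3] prove the following. In a simply connected six-dimensional Liouville manifold with negative end, consider a connected exact Lagrangian immersion with loose negative end and an even number of transverse double points. If its complement has infinite Gromov width, it can be deformed with compact support to an exact embedding.

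This applies to $N$ in $\mathbb C^3\setminus0$, whose complement contains arbitrarily large balls. It gives a cap for $\Lambda'$, a contradiction.

**Infinitely many examples.** Set $x_0=1$, $x_1=13$ and $x_{i+1}=15x_i-x_{i-1}$. Each $(5,x_i,x_{i+1})$ is a Markov triple. The sequence is increasing, and its residues modulo $3$ repeat as $1,1,2,2$. Hence $(5,x_{4j+2},x_{4j+3})$ satisfies the hypothesis of (3) for every $j\ge0$. The first such triple is $(5,194,2897)$. ∎

## References

[AB] G. Alston, E. Bao, *Exact, graded, immersed Lagrangians and Floer theory*, J. Symplectic Geom. 16 (2018).

[AS] M. Abouzaid, P. Seidel, *An open string analogue of Viterbo functoriality*, Geom. Topol. 14 (2010).

[BCSW1–3] K. Blakey, S. Chanda, Y. Sun, C. Woodward, *Augmentation varieties and disk potentials I, II, III*, arXiv:2310.17821, 2401.13021, 2401.13024.

[BEHWZ] F. Bourgeois, Y. Eliashberg, H. Hofer, K. Wysocki, E. Zehnder, *Compactness results in symplectic field theory*, Geom. Topol. 7 (2003).

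[BK] P. Biran, M. Khanevsky, *A Floer–Gysin exact sequence for Lagrangian submanifolds*, Comment. Math. Helv. 88 (2013).

[BKK] H. Bae, J. Kang, S. Kim, *Rabinowitz Floer homology for Legendrian submanifolds in prequantization bundles*, arXiv:2606.31674.

[Ch] S. Chanda, *Bohr–Sommerfeld profile surgeries and disk potentials*, arXiv:2409.11603.

[CHW] S. Chanda, A. Hirschi, L. Wang, *Infinitely many monotone Lagrangian tori in higher projective spaces*, arXiv:2307.06934.

[CM] K. Cieliebak, K. Mohnke, *Symplectic hypersurfaces and transversality in Gromov–Witten theory*, J. Symplectic Geom. 5 (2007).

[DR] G. Dimitroglou Rizell, *Exact Lagrangian caps and non-uniruled Lagrangian submanifolds*, arXiv:1306.4667.

[DRG] G. Dimitroglou Rizell, R. Golovko, *Legendrian submanifolds from Bohr–Sommerfeld covers of monotone Lagrangian tori*, arXiv:1901.08415.

[EG] Y. Eliashberg, M. Gromov, *Lagrangian intersection theory: finite-dimensional approach*, Amer. Math. Soc. Transl. 186 (1998).

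[EM] Y. Eliashberg, E. Murphy, *Lagrangian caps*, Geom. Funct. Anal. 23 (2013); arXiv:1303.0586.

[FHS] A. Floer, H. Hofer, D. Salamon, *Transversality in elliptic Morse theory for the symplectic action*, Duke Math. J. 80 (1995).

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Lagrangian intersection Floer theory: anomaly and obstruction*, AMS/IP, 2009.

[Fu] K. Fukaya, *Unobstructed immersed Lagrangian correspondence and filtered $A_\infty$ functor*, arXiv:1706.02131.

[IS] S. Ivashkovich, V. Shevchishin, *Reflection principle and $J$-complex curves with boundary on totally real immersions*, Commun. Contemp. Math. 4 (2002).

[O1] Y.-G. Oh, *Addendum to "Floer cohomology of Lagrangian intersections and pseudo-holomorphic disks I"*, Comm. Pure Appl. Math. 48 (1995).

[O2] Y.-G. Oh, *Gromov–Floer theory and disjunction energy of compact Lagrangian embeddings*, Math. Res. Lett. 4 (1997).

[PT] J. Pascaleff, D. Tonkonog, *The wall-crossing formula and Lagrangian mutations*, Adv. Math. 361 (2020).

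[Sc] F. Schmäschke, *Floer homology of Lagrangians in clean intersection*, arXiv:1606.05327.

[Se] J.-P. Serre, *Algebraic groups and class fields*, Springer, 1988.

[V] R. Vianna, *Infinitely many exotic monotone Lagrangian tori in $\mathbb{CP}^2$*, J. Topol. 9 (2016).
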